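# A Short Proof of the Pure Risk Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dillenberger and Lu (2026) identify and axiomatize preferences whose risk attitude depends on a subjective partition of the prizes. We give short, self-contained proofs of both results. The characterization reduces to making a utility function affine on two line segments, and the symmetry axiom is needed only once, to reconcile those segments. Identification reduces to comparing the slopes of one function at a maximum and at a minimum. We also show that the characterization, with its axioms read literally, fails for some preferences with exactly two or three indifference classes. We prove it for all other preferences.

# 1 Introduction

A person may value two prizes equally and still regard gambles on them differently. Expected utility excludes this, because it evaluates a prize only through its utility.

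**Example 1** (Cash and concerts)**.** An agent values one concert at \$100 and another at \$40. She would pay \$70 for a coin toss between the two sums of money, but only \$60 for a coin toss between the two concerts. An expected utility maximizer would be indifferent between the two tosses.

Dillenberger and Lu (2026), henceforth DL, model such behavior by sorting the prizes into *domains*. The agent computes a certainty equivalent in each domain, with a risk attitude specific to that domain, and then averages the certainty equivalents. DL have two main theorems. The first recovers the domains from preferences. The second, whose proof uses the first, characterizes the model by five axioms. We prove both, assuming nothing beyond elementary analysis.

Section 2 presents the model and the identification theorem. DL's proof distinguishes the possible rankings of three prizes and treats one of them by an infinite geometric construction. We use homogeneity to cover all rankings with one identity between difference quotients.

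Section 3 presents the characterization. Averaging across domains has to be checked only for a mixture of two single-domain lotteries. Each such mixture can be moved, by two substitutions, onto one of two fixed segments. It therefore suffices to find a utility function that is affine on both segments.

One correction to the statement is unavoidable. DL's independence axioms, as printed, preserve only weak preference, and their continuity axiom is solvability. These axioms admit preferences with two or three indifference classes, which have no representation (Example 2). We show that there are no other exceptions. If independence is also understood to preserve strict preference, the exceptions disappear and DL's statement follows verbatim. Section 4 discusses earlier work and records what we take from DL.

# 2 Model

The definitions in this section and the axioms in the next are due to DL.

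## 2.1 Pure Risk Representation

The set $X$ of prizes is finite, and $\succeq$ is a binary relation on the set $\Delta X$ of lotteries. We identify a prize with the lottery that yields it for sure, and write
$$paq:=ap+(1-a)q,\qquad [p,q]:=\{paq: 0\le a\le 1\}.$$
Given a partition $\mathcal D=\{D_1,\dots,D_n\}$ of $X$ into domains, each lottery decomposes as $p=\sum_i p(D_i)q_i$ with $q_i\in\Delta D_i$. The conditional lottery $q_i$ is unique when $p(D_i)>0$.

**Definition 1.** Let $u:X\to\mathbb R$, let $U_i$ be the convex hull of $u(D_i)$, and let each $\phi_i:U_i\to\mathbb R$ be continuous and strictly increasing. The triple $(\mathcal D,u,\phi)$ is a *pure risk representation* of $\succeq$ if $\succeq$ is represented by
$$V(p)=\sum_i p(D_i)\,\phi_i^{-1}\Big(\sum_{x\in D_i}q_i(x)\phi_i(u(x))\Big).$$

This formula is equivalent to $V(x)=u(x)$ for all prizes, together with two properties:

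**(P1)** $V(\sum_i a_iq_i)=\sum_i a_iV(q_i)$ for all $q_i\in\Delta D_i$ and all probability vectors $(a_i)$.

**(P2)** $\phi_i\circ V$ is affine on $\Delta D_i$ for each $i$.

## 2.2 Identification

**Definition 2.** Prizes $x$ and $y$ are *related*, denoted $x\simeq y$, if $p\sim q$ implies $paz\sim qaz$ whenever $z\in X$, $p,q\in\Delta\{x,y,z\}$ and $a\in[0,1]$.

**Definition 3.** In a pure risk representation, prizes $x\in D_i$ and $y\in D_j$ with $i\ne j$ form an *exceptional pair* if $\phi_i$ and $\phi_j$ are piecewise linear with no kinks other than $u(x)$ and $u(y)$. That is, each is affine on every subinterval of $U_i$, respectively $U_j$, whose interior avoids these two points. The representation is *regular* if it has no exceptional pair.

**Theorem 1.** *In any pure risk representation, two prizes are related iff they share a domain or form an exceptional pair. In particular, in a regular representation they are related iff they share a domain.*

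*Proof.* In Appendix A. □

The second sentence is DL's Theorem 1. The substantial step is to show that related prizes $x,y$ from different domains are exceptional. Set $u(x)=0$ and take $z$ in the domain of $y$. On $\Delta\{x,y,z\}$, utility is then a homogeneous function of the masses on $y$ and $z$. Rescaling these masses preserves indifference, and by relatedness so does adding mass to $z$. Any two points whose utilities have the same sign therefore have the same difference quotients in the direction of $z$, which forces linearity.

Let $\mathcal D_\succeq$ be the partition given by the smallest equivalence relation containing $\simeq$.

**Corollary 1.** *A pure risk representation $(\mathcal D,u,\phi)$ of $\succeq$ is regular iff $\mathcal D=\mathcal D_\succeq$.*

*Proof.* If there is no exceptional pair, the classes of $\simeq$ are the members of $\mathcal D$. If there is one, then $\simeq$ links two different members of $\mathcal D$. □

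# 3 Characterization

From now on the domains are the members $D_1,\dots,D_n$ of $\mathcal D_\succeq$. For $p=\sum_i p(D_i)q_i$, let $\mu_p$ be the two-stage lottery that selects $q_i$ with probability $p(D_i)$. The triple $(p,a,r)$ is a *pure inter-domain mixture* if $\mu_{par}=a\mu_p+(1-a)\mu_r$. In Axioms 3–5, $a$ ranges over $[0,1]$.

**Axiom 1.** *$\succeq$ is a weak order.*

**Axiom 2** (Continuity)**.** *If $p\succ r\succ q$, then $r\sim paq$ for some $a\in(0,1)$.*

**Axiom 3** (Intra-Domain Independence)**.** *If $p,q,r$ belong to the same $\Delta D_i$ and $p\succeq q$, then $par\succeq qar$.*

**Axiom 4** (Inter-Domain Independence)**.** *If $p\succeq q$ and both $(p,a,r)$ and $(q,a,r)$ are pure inter-domain mixtures, then $par\succeq qar$.*

**Axiom 5** (Symmetry)**.** *If $p,q\in\Delta D_i$ and $p',q'\in\Delta D_j$ satisfy $p\sim p'$ and $q\sim q'$, then $paq'\sim p'aq$.*

**Theorem 2.** *The relation $\succeq$ has a regular pure risk representation iff it satisfies Axioms 1–5 and does not have exactly two or three indifference classes.*

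*Proof.* In Appendix B. □

Here is the plan of the proof. Label the domains so that $D_1$ contains a best prize. Let $\bar x,\underline x$ be best and worst prizes in $D_1$, and let $\bar y,\underline y$ be best and worst prizes outside $D_1$.

Property (P1) says that $V$ is affine on each simplex with vertices $q_1,\dots,q_n$. Independence holds on this simplex, so we need only check the edge from its best vertex $p$ to its worst vertex $q$. If $p\succ q$, there are two possibilities:
$$\bar x\succeq p\succ q\succeq\underline y\quad\text{if } q\notin\Delta D_1,\qquad\qquad \bar y\succeq p\succ q\succeq\underline x\quad\text{if } q\in\Delta D_1.$$
In each case the upper prize lies outside the domain of $q$. Axiom 4 then lets us move the lower endpoint of $[\bar x,\underline y]$, or of $[\bar y,\underline x]$, to $q$, and afterwards move the upper endpoint to $p$. Both moves preserve affinity. It remains to make one $V$ affine on both segments, and this is where Axiom 5 enters. Property (P2) is the usual expected utility argument.

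**The role of symmetry.** The proof invokes Axiom 5 only when $\bar y\succ\underline x$ and $\bar y,\underline y$ share a domain. In every other case it follows from the remaining conditions of Theorem 2.

**The number of indifference classes.** DL's Theorem 2 omits the condition on indifference classes. The condition is automatic if Axioms 3 and 4 are also required to preserve strict preference for $a>0$. Indeed, a nontrivial preference has prizes $x\succ y$, by Lemma 2(i) below. Strict independence on $[x,y]$ then ranks the lotteries $xay$ strictly by $a$, giving infinitely many classes. Every regular pure risk representation satisfies these strict axioms, so under that reading Theorem 2 is exactly DL's statement. With the axioms as printed, the condition cannot be dropped.

**Example 2.** Let $X=\{x,y\}$ and $\theta\in\{0,\tfrac12\}$. Give utility $1$ to $x$, utility $0$ to $y$, and utility $\theta$ to every nondegenerate lottery. Appendix C shows that this preference satisfies Axioms 1–5. It has two indifference classes if $\theta=0$ and three if $\theta=\frac12$, so it has no pure risk representation.

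# 4 Related literature

The closest work is DL, and we know of no other proof of their theorems. We take several ingredients from them. They also calibrate utility on the two segments $[\bar x,\underline y]$ and $[\bar y,\underline x]$. The substitutions in our Lemma 3 appear in one case of their Lemma 5, and the comparison (4) below is a version of their Lemma 7. The two easy implications of our Theorem 1 follow their Lemma 1 and the proof of their Proposition 4.

The simplification of Theorem 2 comes from reducing each simplex to a single edge and choosing the reference segment according to the worse endpoint of that edge. DL instead prove a substitution result for arbitrary lotteries. It requires a separate argument when the two endpoints lie in the "wrong" domains, and a decomposition to handle further domains. They then use it to bound lotteries by prizes, verify (P1) for a piecewise formula case by case, and argue separately for continuity. Here the substitution result is not needed, and the bound and continuity take a few lines each. Example 2 concerns their Lemma 3, which infers expected utility on a segment from the printed axioms.

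Measuring a lottery against mixtures of two reference lotteries is the classical method of von Neumann and Morgenstern (1947) and Herstein and Milnor (1953). Patching affine scales on overlapping preference intervals is also standard; see Fishburn (1970, Chapter 8). O'Callaghan (2017) studies linear utility when only some mixtures are available. Uyanik and Khan (2021) compare the continuity postulates that can accompany independence.

Our identity (3) is, after normalization, a restricted form of the equation $h(c+h(c)d)=h(c)h(d)$ of Gołąb and Schinzel (1959), surveyed by Brzdęk (2005). Its continuous solutions on the half-line were studied by Aczél and Schwaiger (1999). We do not rely on these results. Lemma 1 proves what we need by the extremum argument familiar from Rolle's theorem, and it replaces the case analysis and the iteration in DL's Lemma 2.

# Appendix

## A Proof of Theorem 1

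**Lemma 1.** *Let $f:[c_0,c_1]\to\mathbb R$ be continuous. Suppose that for all $c,c'\in[c_0,c_1)$ there is $k>0$ such that, for all small $d>0$,*
$$\frac{f(c+kd)-f(c)}{kd}=\frac{f(c'+d)-f(c')}{d}.\tag{1}$$
*Then $f$ is affine.*

*Proof.* The hypothesis survives subtracting an affine function from $f$ and changing its sign. So if $f$ is not affine, we may assume $f(c_0)=f(c_1)=0<\max f$. Let $c<c_1$ be the largest maximizer and let $c'<c_1$ be a minimizer. Then the left side of (1) is negative and the right side is nonnegative, a contradiction. □

We now prove the theorem.

**Prizes in one domain are related.** Let $x,y\in D_i$. If $z\in D_i$, then $\succeq$ has an affine representation on $\Delta\{x,y,z\}$ by (P2). If $z\notin D_i$, then (P1) gives $V(paz)=aV(p)+(1-a)u(z)$ for all $p\in\Delta\{x,y,z\}$. In both cases mixing with $z$ preserves indifference.

For the rest of the proof let $x\in D_i$ and $y\in D_j$ with $i\neq j$. By translating $u$ and the arguments of the functions $\phi_1,\dots,\phi_n$, we may assume $u(x)=0$. Then (P1) gives
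$$V(qbx)=bV(q)\qquad\text{for } q\in\Delta D_j,\ b\in[0,1].\tag{2}$$

**Exceptional pairs are related.** It suffices to find an affine representation on each $\Delta\{x,y,z\}$. If $z\notin D_i\cup D_j$, then $V$ is one. By symmetry, the remaining case is $z\in D_j$. Strictly between $u(y)$ and $u(z)$, the only possible kink of $\phi_j$ is $0$. So on the interval with these endpoints, $\phi_j$ differs by a constant from a strictly increasing $\psi:\mathbb R\to\mathbb R$ that is linear on each side of $0$, with $\psi(0)=0$. For $p=qbx$ with $q\in[y,z]$, (2) and (P2) give
$$\psi(V(p))=b\,\psi(V(q))=p(y)\psi(u(y))+p(z)\psi(u(z)),$$
which is affine in $p$.

**Related pairs are exceptional.** Suppose $x\simeq y$, and fix $z\in D_j$ with $u(z)\ne u(y)$. Put $g(\tau):=V(z\tau y)$. By (P2), $\phi_j\circ g$ is affine, and $g$ is a homeomorphism from $[0,1]$ onto the interval with endpoints $u(y)$ and $u(z)$. For $b>0$ and $c\ge0$ define
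$$F(b,c):=(b+c)\,g\Big(\frac{c}{b+c}\Big),\qquad f(c):=F(1,c).$$
The function $F$ is homogeneous of degree one. By (2), when $b+c\le1$ it is the utility of $by+cz+(1-b-c)x$. Mixing this lottery with $z$, with weight $1/(1+d)$ on the lottery, yields utility $F(b,c+d)/(1+d)$. Relatedness therefore gives
$$F(b,c)=F(b',c')\ \Longrightarrow\ F(b,c+d)=F(b',c'+d)\qquad\text{for all } d\ge0.$$
This holds first when $b+c\le1$ and $b'+c'\le1$, and then in general by homogeneity.

Take a compact interval on which $f$ has no zero. For $c,c'$ in it, set $k:=f(c)/f(c')>0$. Then $F(1,c)=F(k,kc')$. Adding $kd$ to both second arguments gives
$$f(c+kd)=kf(c'+d).\tag{3}$$
Subtracting $f(c)=kf(c')$ and dividing by $kd$ gives (1). So $f$ is affine on the interval, by Lemma 1.

Since $g(\tau)=(1-\tau)f\big(\tau/(1-\tau)\big)$, it follows that $g$ is affine on every compact subinterval of $[0,1)$ on which it has no zero. Hence $\phi_j=(\phi_j\circ g)\circ g^{-1}$ is affine on the image of any such subinterval. By continuity, $\phi_j$ is affine on every interval between $u(y)$ and $u(z)$ whose interior avoids $0=u(x)$.

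Letting $z$ be a best and then a worst prize in $D_j$ shows that $\phi_j$ can have kinks only at $u(x)$ and $u(y)$. Exchanging $x$ and $y$ gives the same for $\phi_i$. □

## B Proof of Theorem 2

**Necessity.** Let $(\mathcal D,u,\phi)$ be a regular representation, so that $\mathcal D=\mathcal D_\succeq$ by Corollary 1. Axiom 1 is clear. The function $V$ is continuous, because its $i$th term is $p(D_i)$ times a bounded function that is continuous where $p(D_i)>0$. This gives Axiom 2, and it shows that there is either one indifference class or infinitely many.

Property (P2) gives Axiom 3 and the case $i=j$ of Axiom 5. Property (P1) gives the case $i\neq j$. It also says that $V(p)$ is the expectation of $V$ under $\mu_p$. Hence $V(par)=aV(p)+(1-a)V(r)$ for pure inter-domain mixtures, which gives Axiom 4.

**Sufficiency.** Assume Axioms 1–5. If there is one indifference class, take $u$ constant and apply Corollary 1. So assume there are at least four.

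A *cell* is either a simplex $\Delta D_i$ or a simplex $\operatorname{co}\{q_1,\dots,q_n\}$ with $q_i\in\Delta D_i$. Two lotteries are *compatible* if they lie in a common cell of the second kind. Equivalently, they have the same conditional on each domain to which both give positive probability. Every lottery lies in a cell of the second kind, and any two prizes lie in a common cell.

The map $p\mapsto\mu_p$ is affine on cells of the second kind, so mixtures of compatible lotteries are pure. Axioms 3 and 4 thus give the following rule.

**(I)** *If $p,q,r$ lie in one cell, or if $r$ is compatible with each of $p$ and $q$, then $p\succeq q$ implies $par\succeq qar$. In particular, $p\sim q$ implies $par\sim qar$.*

For $s\succeq t$ write $I(s,t):=\{p:s\succeq p\succeq t\}$. By Axiom 2, every member of $I(s,t)$ is indifferent to a point of $[s,t]$.

Our first lemma is the classical expected utility argument on a cell. The number of indifference classes is used only in part (ii).

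**Lemma 2.**

(i) *A mixture of finitely many lotteries from one cell is ranked weakly between the best and the worst of them. Consequently every lottery is ranked weakly between a best and a worst prize.*

(ii) *If $s\succ t$ lie in one cell, then each $p\in I(s,t)$ satisfies $p\sim s\lambda t$ for a unique weight $\lambda=\lambda_{s,t}(p)$. The function $\lambda_{s,t}$ represents $\succeq$ on $I(s,t)$.*

(iii) *If, in addition, $s$ and $t$ are best and worst vertices of the cell, then $\lambda_{s,t}$ is affine on the cell.*

*Proof.* (i) If $p\succeq q$ lie in one cell, (I) gives $p=pap\succeq paq\succeq qaq=q$. Induct on the number of lotteries. For the second claim, apply the first to each $\Delta D_i$ and then to a cell of the second kind containing the given lottery.

(ii) It suffices to show that $sat$ strictly improves as $a$ increases. It weakly improves by (i), since for $b<a$ the lottery $sbt$ is a mixture of $sat$ and $t$.

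Suppose the improvement is not strict. Then the weights $a$ for which $sat$ lies in a certain indifference class form an interval $J$ with endpoints $j_0<j_1$. Mixing with $t$ and with $s$ shows, by (I), that for $k\in(0,1)$ each of $kJ$ and $kJ+1-k$ consists of weights of mutually indifferent lotteries. For $k$ near $1$ both sets meet $J$, so both are contained in $J$. This forces $j_0=0$ and $j_1=1$. By Axiom 2, at most one class then lies strictly between $s$ and $t$.

This is impossible when $s$ and $t$ are best and worst prizes, because there are at least four classes. So that segment is strictly ordered, and it meets every class. Hence infinitely many classes lie between any two distinct classes, and the supposition is impossible for every $s\succ t$.

(iii) The cell lies in $I(s,t)$ by (i). If $p\sim s\lambda t$ and $q\sim s\lambda't$ belong to it, two uses of (I) give $paq\sim(s\lambda t)a(s\lambda't)=s\big(a\lambda+(1-a)\lambda'\big)t$. □

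When $s\sim t$ lie in one cell, put $\lambda_{s,t}:=0$ on $I(s,t)$. In all cases $\lambda_{s,t}$ represents $\succeq$ on $I(s,t)$, is affine on $[s,t]$, and has an interval as its range. Part (iii) also remains true.

**Lemma 3.** *Let $s\succeq p\succeq q\succeq t$, where each of the pairs $(s,t)$, $(s,q)$ and $(p,q)$ is compatible. If $f$ represents $\succeq$ on $I(s,t)$ and is affine on $[s,t]$, then $f$ is affine on $[p,q]$.*

*Proof.* Choose $b,c\in[0,1]$ with $q\sim sbt$ and $p\sim scq$. The lottery $q$ is compatible with $p$ and with $scq$. The lottery $s$ is compatible with $q$ and with $sbt$. So (I) gives
$$paq\ \sim\ (scq)aq\ =\ s(ac)q\ \sim\ s(ac)(sbt).$$
The last lottery lies in $[s,t]$ and depends affinely on $a$. Hence so does $f(paq)$. □

If $n\ge2$, let $\bar x,\underline x,\bar y,\underline y$ be as in Section 3. Recall that $\bar x$ is a best prize overall.

**Lemma 4.** *If $n\ge2$, then $\succeq$ has a representation $V$ whose range is an interval and which is affine on $[\bar x,\underline y]$ and, when $\bar y\succ\underline x$, also on $[\bar y,\underline x]$.*

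*Proof.* Let $\alpha:=\lambda_{\bar x,\underline y}$, defined on $A:=I(\bar x,\underline y)$. If $\underline x\succeq\bar y$, then $A=\Delta X$ and we take $V=\alpha$. Otherwise let $\beta:=\lambda_{\bar y,\underline x}$, defined on $B:=I(\bar y,\underline x)$. Let $m$ be the better of $\underline x$ and $\underline y$, so that $\bar y\succeq m$ and $A\cap B=I(\bar y,m)$.

By Axiom 2, choose $p,q\in[\bar x,\underline x]\subset\Delta D_1$ and $r\in[\bar y,\underline y]$ with $p\sim\bar y$ and $q\sim r\sim m$. We claim that
$$par\sim\bar yaq\qquad\text{for all } a\in[0,1].\tag{4}$$
If $\bar y$ and $\underline y$ share a domain, this is Axiom 5. If they do not, then $r$ is compatible with $p$ and $\bar y$, and $\bar y$ is compatible with $r$ and $q$. So (I) gives $par\sim\bar yar\sim\bar yaq$.

Apply Lemma 3 to $\alpha$ with $\bar x\succeq p\succeq r\succeq\underline y$, and to $\beta$ with $\bar y\succeq\bar y\succeq q\succeq\underline x$. Each required pair is compatible, since one member is supported in $D_1$ and the other outside it. Thus $\alpha$ is affine on $[p,r]$ and $\beta$ is affine on $[\bar y,q]$. By (4), $\alpha$ is also affine on $[\bar y,q]$.

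The two functions rank $\bar y$ and $q$ alike. After a positive affine transformation of $\beta$, they therefore agree at both points, and so on $[\bar y,q]$. Every member of $A\cap B$ is indifferent to a point of this segment, so they agree on $A\cap B$.

Let $V$ equal $\alpha$ on $A$ and $\beta$ on $B$. By Lemma 2(i), $A$ contains all lotteries weakly better than $\underline y$. If some lottery is strictly worse than $\underline y$, then $\underline x$ is a worst prize and $B$ contains all lotteries weakly worse than $\underline y$. So $V$ is defined on $\Delta X$ and represents $\succeq$ on each side of $\underline y$, hence everywhere. Its range is the union of two intersecting intervals. □

If $n\ge2$, take $V$ from Lemma 4. If $n=1$, take $V=\lambda_{s,t}$ for a best prize $s$ and a worst prize $t$. Set $u(x):=V(x)$.

**Proof of (P1).** There is nothing to prove if $n=1$. Otherwise let $p$ and $q$ be best and worst vertices of $C=\operatorname{co}\{q_1,\dots,q_n\}$. If $p\sim q$, then $V$ is constant on $C$ by Lemma 2(i). Suppose $p\succ q$, so that $p$ and $q$ are supported in different domains.

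- If $q\notin\Delta D_1$, then $\bar x\succeq p\succ q\succeq\underline y$, and $\bar x$ is compatible with $q$.
- If $q\in\Delta D_1$, then $\bar y\succeq p\succ q\succeq\underline x$, and $\bar y$ is compatible with $q$.

In either case Lemmas 3 and 4 show that $V$ is affine on $[p,q]$. Hence $V=V(q)+(V(p)-V(q))\lambda_{p,q}$ on $C$, and this function is affine by Lemma 2(iii).

**Proof of (P2).** Let $s$ and $t$ be best and worst prizes in $D_i$. Since the range of $V$ is an interval, $V$ maps $I(s,t)$ onto $U_i$. Both $V$ and $\lambda_{s,t}$ represent $\succeq$ on $I(s,t)$, so $\lambda_{s,t}=\phi_i\circ V$ there for some strictly increasing $\phi_i:U_i\to\mathbb R$. This function maps an interval onto an interval, so it is continuous. By Lemma 2(iii), $\phi_i\circ V$ is affine on $\Delta D_i$.

Thus $(\mathcal D_\succeq,u,\phi)$ is a pure risk representation. It is regular by Corollary 1. □

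## C Example 2

Axiom 1 holds because the preference has a utility function. A chain $p\succ r\succ q$ requires $p=x$, $q=y$ and $r$ nondegenerate. In that case $r\sim p\frac12q$, so Axiom 2 holds.

Next, $p\succeq q$ implies $par\succeq qar$ for all lotteries. Suppose instead that $qar\succ par$, which requires $0<a<1$. Then either $qar=x$, or $\theta=\frac12$ and $par=y$. In the first case $q=r=x$, and $p\succeq q$ forces $p=x$. In the second case $p=r=y$, and $p\succeq q$ forces $q=y$. Either way $par=qar$, a contradiction.

Axioms 3 and 4 follow at once. Axiom 5 follows by applying this independence property twice.
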